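# A short proof of the finiteness theorem for fields of CR meromorphic functions

Claude

*Autonomous unpublished manuscript*

**Contents.** Introduction · 1. Preliminaries · 2. Orders of vanishing on compact CR manifolds · 3. The field of CR meromorphic functions · 4. Projective embedding

**Abstract.** Let $M$ be a connected smooth compact CR manifold of type $(n,k)$ with the local extension property $E$. Hill and Nacinovich proved that its CR meromorphic functions form a simple finite extension of a field of rational functions in at most $n+k$ variables, and that analytic and algebraic dependence coincide in this field. We give a short proof, based on the Schwarz lemma in one variable. It works with arbitrary local denominators, and so needs no Weierstrass preparation, unique factorization or line bundles. We also deduce the description of this field when $M$ has a projective embedding.

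## Introduction

The meromorphic functions on a connected compact complex manifold form a finitely generated field, whose transcendence degree is at most the dimension. The elementary approach to this theorem, due to Serre [Se] and Siegel [Si], plays a Schwarz lemma against a count of Taylor coefficients. Andreotti and Grauert [AG] and Andreotti [A] adapted it to pseudoconcave spaces. Hill and Nacinovich [HN1] carried it over to compact CR manifolds with property $E$, and in [HN2] to certain noncompact ones. Later work [AHNP], [NP] has enlarged the supply of manifolds with this property.

The versions of this argument known to us include the textbook ones for complex manifolds ([H, §2.1], [MM, §2.2]). They begin by making the local denominators differ by units, so that they define a line bundle. For this one needs the Weierstrass preparation theorem, unique factorization of germs, and the fact that coprime germs stay coprime at nearby points. In [HN1] the argument is then run three times: for the transcendence degree, for analytic dependence (with the centers of the polydiscs displaced), and for the degree of an algebraic element.

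Here we take the denominators as they come. We apply the Schwarz lemma on a straight disc whose center is a generic point and whose boundary circle misses the zeros of the denominator. On that circle one can simply divide. This observation, Lemma 2.2, replaces both the local algebra and the displacement of centers. A single count then bounds the degree of the whole field extension, with no parameters to balance, and the three theorems follow together. Beyond first properties of holomorphic functions, the analysis consists of the theorems of Baire and Montel, the Schwarz lemma, and Riemann's removable singularity theorem.

The new step is Lemma 2.2 and its use in Theorem 2.1. The plan of counting coefficients remains that of Serre and Siegel. Dividing on a circle free of zeros is a classical device, familiar from the division estimates of Ehrenpreis and Malgrange. Other borrowed ideas are credited where they occur. The proof of the main theorem occupies §§1–3 and uses no result of [HN1]. In §4 we derive the projective statement in the abstract of [HN1], and show that the stronger form given in its Theorem 5.2 needs a correction.

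## §1 Preliminaries

Throughout, $M$ is a connected smooth CR manifold of CR dimension $n$ and CR codimension $k$, and $N=n+k$. For $\omega\subset M$ open, $\mathcal{CR}(\omega)$ is the algebra of smooth CR functions on $\omega$. It is closed in $\mathcal C^\infty(\omega)$, hence a Fréchet space.

We always assume *property $E$*. This means that $M$ is a generic CR submanifold of an $N$-dimensional complex manifold $X$, and that restriction of germs $\mathcal O_{X,a}\to\mathcal{CR}_{M,a}$ is bijective for every $a\in M$. A tilde denotes holomorphic extension. By injectivity, a holomorphic function on a connected open subset of $X$ is determined by its values on any nonempty open piece of $M$ in that set. It follows that a CR function on a connected open set either is zero or has a nowhere dense zero set.

A *CR meromorphic function* is a section of the sheaf of fraction fields of $\mathcal{CR}_M$. Locally it is a quotient $p/q$ of CR functions, where $q$ has a nowhere dense zero set. The global ones form a field $\mathcal K(M)$. We call $f$ *regular* at $b$ if its germ lies in $\mathcal{CR}_{M,b}$. In that case $\operatorname{ord}_bf$ is the order of vanishing of $\tilde f$ at $b$.

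Functions $f_1,\dots,f_d\in\mathcal K(M)$ are *analytically dependent* if $df_1\wedge\dots\wedge df_d=0$ wherever they are all regular. Since $M$ is generic, the differentials of local holomorphic coordinates $z_1,\dots,z_N$ remain linearly independent on $M$, and $df=\sum_j(\partial\tilde f/\partial z_j)\,dz_j$ has CR meromorphic coefficients. This has two consequences.

(a) Any $N+1$ functions are analytically dependent.

(b) If $f_1,\dots,f_d$ are analytically independent, there is a dense open set $G\subset M$ on which they are regular and $df_1\wedge\dots\wedge df_d\ne0$. At each point of $G$, the functions $\tilde f_1,\dots,\tilde f_d$ are part of a holomorphic coordinate system. In particular $f_1,\dots,f_d$ are algebraically independent over $\mathbb C$.

We need two known lemmas. In the first, the use of Baire's theorem comes from [HN1, Theorem 1.1], and the passage to powers appears in [NP].

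**Lemma 1.1.** *Let $\omega\subset M$ be open and $a\in\omega$. There is a coordinate ball $B\subset X$ centered at $a$, with $B\cap M\subset\omega$, such that every $u\in\mathcal{CR}(\omega)$ agrees on $B\cap M$ with a unique $\tilde u\in\mathcal O(B)$, and*
$$\sup_B|\tilde u|\le\sup_\omega|u|. \tag{1.1}$$

*Proof.* Take concentric balls $B_1\supset B_2\supset\cdots$ shrinking to $a$, with $B_1\cap M\subset\omega$. Let $S_j$ be the set of $u\in\mathcal{CR}(\omega)$ that agree on $B_j\cap M$ with a holomorphic function on $B_j$ of modulus at most $j$. These sets are convex and symmetric. They are closed by Montel's theorem, and they cover $\mathcal{CR}(\omega)$ by property $E$. By Baire's theorem some $S_j$ is a neighborhood of $0$. Hence every $u$ extends to $B=B_j$. The extension is unique, so it respects products.

If $\sup_\omega|u|<1$, then $u^\ell\to0$ in $\mathcal C^\infty(\omega)$ by the Leibniz rule. Thus $|\tilde u|^\ell\le j$ on $B$ for all large $\ell$, which forces $|\tilde u|\le1$. Scaling gives (1.1). ∎

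**Lemma 1.2.** *A CR meromorphic function on $\omega$ that satisfies a monic equation with coefficients in $\mathcal{CR}(\omega)$ belongs to $\mathcal{CR}(\omega)$.*

*Proof.* Write it as $p/q$ near $a\in\omega$. Near $a$ in $X$, and off the zeros of $\tilde q$, the function $\tilde p/\tilde q$ satisfies the extended monic equation, and is therefore bounded. By Riemann's removable singularity theorem it extends holomorphically across those zeros. ∎

## §2 Orders of vanishing on compact CR manifolds

From now on $M$ is compact. A *system of denominators* is a finite open cover $\{\omega_i\}$ of $M$, together with functions $q_i\in\mathcal{CR}(\omega_i)$ that have nowhere dense zero sets and satisfy $|q_i|\le1$. Nothing is required on the overlaps. For integers $t\ge0$ put
$$A_t=\{F\in\mathcal K(M)\ :\ q_i^{\,t}F\in\mathcal{CR}(\omega_i)\text{ for all }i\}.$$
These vector spaces increase with $t$, and $A_sA_t\subset A_{s+t}$. Hence $A=\bigcup_tA_t$ is a ring.

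Any finite subset of $\mathcal K(M)$ lies in $A_1$ for some system. Indeed, near each point one multiplies the local denominators and rescales the product, and then one takes a finite subcover.

**Theorem 2.1.** *Fix a system of denominators and a dense set $G\subset M$. There are points $b_1,\dots,b_m\in G$ and an integer $c\ge1$ with the following property. For every $t\ge0$, each $F\in A_t$ is regular at these points, and*
$$\operatorname{ord}_{b_\mu}F>ct\quad(\mu=1,\dots,m)\qquad\Longrightarrow\qquad F=0.$$

The theorem rests on a local inequality.

**Lemma 2.2.** *Let $\omega\subset M$ be open, let $a\in\omega$, and let $q\in\mathcal{CR}(\omega)$ have a nowhere dense zero set. There are a point $b\in G\cap\omega$ with $q(b)\ne0$, an open neighborhood $\omega'\subset\omega$ of $a$, and an integer $c\ge1$ such that*
$$\sup_{\omega'}|u|\le\tfrac12\sup_\omega|q^tu| \tag{2.1}$$
*for all integers $t\ge0$ and all $u\in\mathcal{CR}(\omega)$ with $\operatorname{ord}_bu>ct$.*

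*Proof.* Identify the ball $B$ of Lemma 1.1 with the unit ball of $\mathbb C^N$, so that $a=0$. Choose $b\in G\cap B$ with $|b|<1/4$ and $q(b)\neq0$. Consider the maps
$$\gamma_x(\lambda)=b+\lambda(x-b),\qquad\text{so that}\quad\gamma_x(0)=b,\quad\gamma_x(1)=x.$$
The map $\gamma_a$ sends the disc $|\lambda|\le3$ into $B$. The function $\tilde q\circ\gamma_a$ is nonzero at $0$, so it has finitely many zeros in this disc. Choose $\rho\in[2,3]$ so that none of them has modulus $\rho$. By continuity there are an integer $c\geq 1$ and an open neighborhood $\omega'\subset B\cap M$ of $a$ such that, for all $x\in\omega'$,
$$\gamma_x(\{|\lambda|\le\rho\})\subset B\qquad\text{and}\qquad|\tilde q\circ\gamma_x|\ge2^{-c}\ \text{ on }|\lambda|=\rho.$$
If $\operatorname{ord}_bu>ct$, then $\tilde u\circ\gamma_x$ vanishes at $0$ to order at least $ct+1$. The Schwarz lemma, at $\lambda=1$, gives
$$|u(x)|\le\rho^{-ct-1}\max_{|\lambda|=\rho}|\tilde u\circ\gamma_x|\le2^{-ct-1}\,2^{ct}\,\sup_B|\tilde q^{\,t}\tilde u|.$$
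Now apply (1.1) to $q^tu$. ∎

*Proof of Theorem 2.1.* Choose compact sets $K_i\subset\omega_i$ whose interiors cover $M$. On $A_t$ use the norm
$$\|F\|=\max_i\max_{K_i}|q_i^{\,t}F|.$$
Given $i$ and $a\in K_i$, pick $j$ with $a\in\operatorname{int}K_j$. Apply Lemma 2.2 with $\omega=\omega_i\cap\operatorname{int}K_j$ and $q=q_j$. The resulting $b,\omega',c$ do not depend on $t$. Every $F\in A_t$ is regular at $b$, because $q_j(b)\neq0$. If $\operatorname{ord}_bF>ct$, we take $u=q_i^{\,t}F$ in (2.1) and use $|q_i|\le1$ to get
$$\sup_{\omega'}|q_i^{\,t}F|\le\tfrac12\sup_\omega|q_i^{\,t}q_j^{\,t}F|\le\tfrac12\|F\|. \tag{2.2}$$

For each $i$, finitely many of the sets $\omega'$ so obtained cover $K_i$. Let $b_1,\dots,b_m$ be all the corresponding points, and let $c$ be the largest of the corresponding integers. If $F$ has order greater than $ct$ at every $b_\mu$, then (2.2) gives $\|F\|\le\frac12\|F\|$. Hence $F=0$. ∎

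## §3 The field of CR meromorphic functions

We can now prove the main theorem. Its three parts are Theorems 3.1, 2.1 and 4.1 of [HN1].

**Theorem 3.1.** *Let $M$ be a connected smooth compact CR manifold of type $(n,k)$ with property $E$.*

(i) *Finitely many elements of $\mathcal K(M)$ are algebraically dependent over $\mathbb C$ exactly when they are analytically dependent.*

(ii) *The transcendence degree of $\mathcal K(M)$ over $\mathbb C$ is at most $n+k$.*

(iii) *For every transcendence basis $f_1,\dots,f_d$, the extension $\mathcal K(M)\supset\mathbb C(f_1,\dots,f_d)$ is finite and simple.*

For $k=0$ this contains both theorems of Siegel [Si]. All three parts come from the following statement.

**Proposition 3.2.** *Let $f_1,\dots,f_d\in\mathcal K(M)$ be analytically independent, where $d\ge0$. Then the field*
$$L=\{g\in\mathcal K(M)\ :\ dg\wedge df_1\wedge\dots\wedge df_d=0\}$$
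*is a finite extension of $\mathbb C(f)=\mathbb C(f_1,\dots,f_d)$.*

*Proof.* Take any system of denominators with $f_1,\dots,f_d\in A_1$. Apply Theorem 2.1 with the set $G$ of §1(b). We claim:

$(*)$ *At most $mc^d$ elements of $L\cap A$ can be linearly independent over $\mathbb C(f)$.*

At $b_\mu$, complete $z_1=\tilde f_1,\dots,z_d=\tilde f_d$ to coordinates $z_1,\dots,z_N$. For $F\in L\cap A_t$ and $j>d$, the derivative $\partial\tilde F/\partial z_j$ vanishes on $M$ near $b_\mu$, hence identically. So the Taylor series of $\tilde F$ at $b_\mu$ involves only $d$ variables. By Theorem 2.1, $F$ is determined by the terms of degree at most $ct$ in these $m$ series. Therefore
$$\dim_{\mathbb C}(L\cap A_t)\le m\binom{ct+d}{d}.$$

Let $g_1,\dots,g_r\in L\cap A_s$ be linearly independent over $\mathbb C(f)$. We count as one does for function fields of one variable. The products $f^\alpha g_j$ with $|\alpha|\le t$ lie in $L\cap A_{s+t}$, and they are linearly independent over $\mathbb C$. Thus
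$$r\binom{t+d}{d}\le m\binom{c(s+t)+d}{d}.$$
Letting $t\to\infty$ gives $r\le mc^d$, which is $(*)$.

Now let $g\in L$. Apply $(*)$ to the powers of $g$, using a system for which $g$ also lies in $A_1$. We obtain an equation
$$P_0g^e+P_1g^{e-1}+\dots+P_e=0,\qquad P_j\in\mathbb C[f],\quad P_0\ne0,\quad e\ge 1. \tag{3.1}$$

Finally, fix one system with $f_1,\dots,f_d\in A_1$, independently of $g$. We clear the leading coefficient of (3.1) in the classical way, as in [HN1, Proposition 4.2]. Choose $s$ so that all $P_j$ lie in $A_s$, and on $\omega_i$ put $p_j=q_i^{\,s}P_j\in\mathcal{CR}(\omega_i)$. Then $v=q_i^{\,s}P_0g$ satisfies
$$v^e+p_1v^{e-1}+p_0p_2v^{e-2}+\dots+p_0^{e-1}p_e=0.$$
By Lemma 1.2, $P_0g\in A_s$. So each element of $L$ can be moved into the fixed ring $L\cap A$ by a nonzero factor from $\mathbb C(f)$. Such factors preserve linear independence over $\mathbb C(f)$, and $(*)$ gives $[L:\mathbb C(f)]\le mc^d$. ∎

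*Proof of Theorem 3.1.* An analytically independent family is algebraically independent by §1(b). In an analytically dependent family, choose a maximal analytically independent subfamily, possibly empty. Any remaining member lies in the associated field $L$, so it is algebraic over the field generated by that subfamily. This proves (i), and (ii) follows by §1(a).

If $f_1,\dots,f_d$ is a transcendence basis, (i) shows that it is analytically independent and that $L=\mathcal K(M)$. The extension is finite by Proposition 3.2, and simple by the primitive element theorem. ∎

Property $E$ cannot be omitted. On the unit sphere of $\mathbb C^2$, the functions $z_1$ and $e^{z_1}$ are analytically dependent but algebraically independent (compare [HN1, Proposition 3.2]).

## §4 Projective embedding

A *CR embedding* $\tau:M\to\mathbb{CP}^\nu$ is a smooth CR map that is an embedding and satisfies $\tau_*H_aM=\tau_*T_aM\cap J\tau_*T_aM$ for all $a$. Here $H_aM$ is the holomorphic tangent space. The complex span of $\tau_*T_aM$ then has dimension $N$, so the holomorphic extension $\tilde\tau$ is an immersion at $a$.

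We use two standard facts about complex algebraic varieties.

1. Let $Z$ be an irreducible projective variety, and let $K$ be a finite extension of its field $\mathcal R(Z)$ of rational functions. The normalization $\pi:Y\to Z$ of $Z$ in $K$ is a normal irreducible projective variety with $\mathcal R(Y)=K$. For each nonempty affine open $Z_0\subset Z$, the set $\pi^{-1}(Z_0)$ is affine, and its coordinate ring is the integral closure of $\mathbb C[Z_0]$ in $K$ [Mu, Chapter III, §8].
2. The completed local rings of a normal variety are integral domains [Z].

Artin and Mazur [AM] use normalization in the same way for Nash functions.

**Theorem 4.1.** *Let $M$ be as in Theorem 3.1, and let $\tau:M\to\mathbb{CP}^\nu$ be a CR embedding. Then the Zariski closure $Z$ of $\tau(M)$ is irreducible of dimension $n+k$, and $\mathcal K(M)$ is finite over $\mathcal R(Z)$. Moreover, $\tau$ lifts to a generic CR embedding of $M$ into the regular part of an irreducible projective variety $Y$ with $\mathcal R(Y)\cong\mathcal K(M)$.*

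*Proof.* By unique continuation, the homogeneous ideal of $\tau(M)$ is prime and $\tau^*$ embeds $\mathcal R(Z)$ in $\mathcal K(M)$. Since $\tilde\tau$ is an immersion, $\mathcal R(Z)$ contains $N$ analytically independent functions. The first assertion now follows from Theorem 3.1.

Let $Y$ be the normalization of $Z$ in $\mathcal K(M)$. For $Z_0$ as in (1), Lemma 1.2 shows that the coordinate ring of $\pi^{-1}(Z_0)$ consists of CR functions on $\tau^{-1}(Z_0)$. Evaluating these functions defines a map $\tau^{-1}(Z_0)\to\pi^{-1}(Z_0)$. These maps are compatible with shrinking $Z_0$, so they glue to a CR map $\sigma:M\to Y$ with $\pi\sigma=\tau$. In particular $\sigma$ is injective.

For $a\in M$, the induced map $\widehat{\mathcal O}_{Y,\sigma(a)}\to\widehat{\mathcal O}_{X,a}$ is onto, because $\tilde\tau$ is an immersion. Both rings have dimension $N$, and the first is a domain by (2), so the kernel is zero. Hence $\sigma(a)$ is a regular point of $Y$, and $\tilde\sigma$ is biholomorphic near $a$. As $M$ is compact, $\sigma$ is a generic CR embedding. ∎

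**Remark.** Theorem 5.2 of [HN1] asserts that one can take $Y=Z$. This is not always possible. Let
$$M=\{|z_0|^2+|z_1|^2=2|z_2|^2+2|z_3|^2\}\subset\mathbb{CP}^3.$$
Its Levi form has eigenvalues of both signs, so $M$ has property $E$ by Lewy's extension theorem. The involution $\iota(z)=(z_2:z_3:z_0:z_1)$ satisfies $\iota(M)\cap M=\emptyset$. The quotient map therefore embeds $M$ as a Zariski dense subset of the projective variety $Z=\mathbb{CP}^3/\iota$. But $z_1/z_0\in\mathcal K(M)$ is not invariant under $\iota$, so it does not belong to $\mathcal R(Z)$.

## References

[A] A. Andreotti, *Théorèmes de dépendance algébrique sur les espaces complexes pseudo-concaves*, Bull. Soc. Math. France **91** (1963), 1–38.

[AG] A. Andreotti, H. Grauert, *Algebraische Körper von automorphen Funktionen*, Nachr. Akad. Wiss. Göttingen (1961), 39–48.

[AHNP] A. Altomani, C. D. Hill, M. Nacinovich, E. Porten, *Holomorphic extension from weakly pseudoconcave CR manifolds*, Rend. Sem. Mat. Univ. Padova **123** (2010), 69–90.

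[AM] M. Artin, B. Mazur, *On periodic points*, Ann. of Math. **81** (1965), 82–99.

[H] D. Huybrechts, *Complex Geometry: An Introduction*, Springer, 2005.

[HN1] C. D. Hill, M. Nacinovich, *Fields of CR meromorphic functions*, Rend. Sem. Mat. Univ. Padova **111** (2004), 179–204; arXiv:0710.5166, whose numbering we follow.

[HN2] C. D. Hill, M. Nacinovich, *Elementary pseudoconcavity and fields of CR meromorphic functions*, Rend. Sem. Mat. Univ. Padova **113** (2005), 99–115.

[MM] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[Mu] D. Mumford, *The Red Book of Varieties and Schemes*, Lecture Notes in Math. 1358, Springer, 1988.

[NP] M. Nacinovich, E. Porten, *$\mathcal C^\infty$-hypoellipticity and extension of CR functions*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) **14** (2015), 677–703.

[Se] J.-P. Serre, *Fonctions automorphes: quelques majorations dans le cas où $X/G$ est compact*, Séminaire H. Cartan, 1953–54.

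[Si] C. L. Siegel, *Meromorphe Funktionen auf kompakten analytischen Mannigfaltigkeiten*, Nachr. Akad. Wiss. Göttingen (1955), 71–77.

[Z] O. Zariski, *Analytical irreducibility of normal varieties*, Ann. of Math. **49** (1948), 352–361.
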